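# A Tight Lower Bound on the Number of Measurements for the Restricted Isometry Property via Approximate Orthogonality

Claude

*Autonomous unpublished manuscript*

*Abstract* - **A Gaussian matrix with $N$ columns has restricted isometry constant $\delta_K\le\delta$ once its number of rows $M$ is of order $\delta^{-2}K\ln(eN/K)$. Known lower bounds miss this order by a factor that is unbounded as $\delta\to0$. Starting from the approximate orthogonality condition of Chang and Wu, this paper proves that every matrix with $\delta_K\le\delta\le1/2$ and $K\ge\max\{2,\ln(1/\delta)\}$ satisfies**

$$M\ \ge\ c\,\min\Big\{N,\ \frac{K\ln(eN/K)}{\delta^2}\Big\}.$$

**The optimal number of measurements is thereby determined up to an absolute constant. For smaller $K$ the bound holds with its second term multiplied by $K/\ln(1/\delta)$, and this factor cannot be removed. In a high-dimensional regime we also show that the optimal leading constant lies between $8/3$ and $4$. Further consequences are the order of the smallest restricted isometry constant of a matrix with polynomially many columns, and a tight bound for block-sparse signals.**

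# I. INTRODUCTION

*A. Overview*

In compressive sensing, a sparse signal in $\mathbb R^N$ is observed through a matrix $\mathbf\Phi\in\mathbb R^{M\times N}$. Recovery guarantees commonly assume the restricted isometry property (RIP) of order $K$ [1], [2], which requires

$$(1-\delta)\|\mathbf u\|_2^2\le\|\mathbf{\Phi u}\|_2^2\le(1+\delta)\|\mathbf u\|_2^2 \tag{1.1}$$

for every $K$-sparse $\mathbf u$. The least such $\delta\ge0$ is the restricted isometry constant (RIC) $\delta_K$. Let $M^\star(N,K,\delta)$ be the least number of rows of a real matrix with $N$ columns and $\delta_K\le\delta$. This paper studies the order of $M^\star$ in all three parameters jointly. In an inverse form, the question was posed by Sarvotham and Baraniuk [3], who asked for the smallest RIC attainable with given $M$, $N$ and $K$. Throughout,

$$2\le K\le N,\qquad 0<\delta\le 1/2,\qquad L\triangleq\ln(eN/K).$$

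*B. Bounds on the Number of Measurements: Existing Results*

The identity matrix and Gaussian matrices [2], [4] give

$$M^\star\le\min\{N,\ CKL/\delta^2\}. \tag{1.2}$$

For constant $\delta$, this order is optimal by the theory of Gelfand widths [5]. For small $\delta$, a trace argument gives $M^\star\ge c\min\{N,K/\delta^2\}$ [2, Thm. 6.8]. Thus each of the factors $L$ and $\delta^{-2}$ is necessary separately. The strongest joint estimate that we know of is due to Nelson and Nguyễn [6]. Away from the trivial regime $M^\star\approx N$, it reads

$$M^\star\ge\frac{c}{\ln(1/\delta)}\Big(\frac{KL}{\delta}+\frac K{\delta^2}\Big). \tag{1.3}$$

This is below $KL/\delta^2$ by a factor of order $\ln(1/\delta)\min\{1/\delta,L\}$. For $K=2$ and $\delta\ge N^{-1/2}$, Alon's rank bound [7] gives

$$M^\star(N,2,\delta)\ge\frac{c\ln N}{\delta^2\ln(1/\delta)}. \tag{1.4}$$

Lower bounds of the full order $KL/\delta^2$ are known for Gaussian matrices [8] and for oblivious sketches in sparse regression [9]. They do not exclude a specially designed RIP matrix with far fewer rows.

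*C. Paper Contribution*

We prove that, for all values of the parameters,

$$M^\star\ge c\min\Big\{N,\ \frac{KL}{\delta^2}\cdot\min\Big\{1,\frac K{\ln(1/\delta)}\Big\}\Big\}. \tag{1.5}$$

This matches (1.2) whenever $K\ge\ln(1/\delta)$, and it contains (1.3) and (1.4).

The starting point is the observation of Chang and Wu [10] that the RIC bounds the cosine of the angle between two compressed orthogonal sparse vectors. They use it to guarantee the success of greedy recovery. We use it as an obstruction. It forces a random signed sum of columns to be nearly orthogonal to almost every other column, and we show that this is impossible in low dimension. Three further results are obtained.

- *The Leading Constant:* In a regime that includes $K=N^{\alpha}$ with $0<\alpha<1$ and slowly vanishing $\delta$, we show that $M^\star\ge(8/3-o(1))KL/\delta^2$. Gaussian matrices need at most $(4+o(1))KL/\delta^2$ rows, so no design saves more than a third of these asymptotically.

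- *The Smallest RIC:* If $N\ge2M$ is polynomial in $M$, the smallest RIC has order $\min\{1,\sqrt{K\min\{K,L\}/M}\}$ for every $K$.

- *Block-Sparse Signals:* We determine the order of the number of measurements needed for the block RIP when $K\ge\ln(1/\delta)$.

One range is not settled here, namely $K\ll\ln(1/\delta)\ll\ln N$. Any improvement of (1.5) in that range would improve the order of Alon's bound (1.4).

Section II proves (1.5), Section III treats the leading constant, and Section IV gives the two applications. Section V lists what remains open. The proofs for Sections III and IV are in the appendix.

*Notation List:* The letters $c$ and $C$ denote positive absolute constants whose values may change. We write $\mathbf e_j$ for the $j$th standard basis vector, $\boldsymbol\phi_j=\mathbf{\Phi e}_j$ for the $j$th column of $\mathbf\Phi$, and $(\cdot)^*$ for the transpose. For matrices, $\|\cdot\|$ is the spectral norm and $\preceq$ is the semidefinite order. The indicator of a set $A$ is $1_A$.

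# II. TIGHT LOWER BOUND ON THE NUMBER OF MEASUREMENTS

*A. Main Result*

We begin with the angle estimate of [10], a form of Wielandt's inequality [11].

***Lemma 2.1 [10]:*** Suppose $\delta_K<1$. If $\mathbf u$ and $\mathbf v$ are orthogonal and the union of their supports has at most $K$ elements, then

$$|\langle\mathbf{\Phi u},\mathbf{\Phi v}\rangle|\le\delta_K\|\mathbf{\Phi u}\|_2\|\mathbf{\Phi v}\|_2. \tag{2.1}$$

*[Proof]:* For nonzero vectors, rescale so that $\mathbf{\Phi u}$ and $\mathbf{\Phi v}$ have unit norm and inner product $s\ge0$. Since $\|\mathbf u+\mathbf v\|_2=\|\mathbf u-\mathbf v\|_2$, the RIP gives $(1+s)/(1-s)\le(1+\delta_K)/(1-\delta_K)$. Hence $s\le\delta_K$. □

Call $\mathbf\Phi$ *$(K,\delta)$-approximately orthogonal* if it has no zero column and (2.1) holds, with $\delta$ in place of $\delta_K$, for all $\mathbf u,\mathbf v$ with disjoint supports of total size at most $K$. This property is weaker than $\delta_K\le\delta$ and is unaffected by rescaling the columns. It is all that the lower bound needs.

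***Theorem 2.2:*** Every $(K,\delta)$-approximately orthogonal $M\times N$ matrix, and hence every $M\times N$ matrix with $\delta_K\le\delta$, satisfies

$$M\ge c\min\Big\{N,\ \frac{K^2L}{\delta^2\max\{K,\ln(1/\delta)\}}\Big\}. \tag{2.2}$$

□

The bound also covers complex RIP matrices, since one can stack their real and imaginary parts.

***Corollary 2.3:***

(1). If $K\ge\min\{\ln(1/\delta),L\}$, then

$$c\min\{N,KL/\delta^2\}\le M^\star\le\min\{N,CKL/\delta^2\}.$$

(2). If $K<\ln(1/\delta)$ and $N\le\delta^{-2r}$ for a positive integer $r$, then

$$c\min\{N,K^2/\delta^2\}\le M^\star\le\min\{N,17r^2K^2/\delta^2\}.$$

*[Proof]:* If $\ln(1/\delta)\ge\max\{K,L\}$, the second term in (2.2) is at least $K^2/\delta\ge K^2e^L\ge N$, so $M^\star\ge cN$. In all other cases the lower bounds can be read off from (2.2). The upper bounds follow from (1.2), and from (4.2) below with $M=\lceil16r^2K^2/\delta^2\rceil$. □

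The restriction on $K$ in part (1) cannot be dropped. For $\delta=N^{-1/4}$ and $K=o(\ln(1/\delta))$, part (2) shows that $M^\star$ has order $K^2/\delta^2$. This agrees with (2.2) and is of smaller order than (1.2).

***Remark:*** Suppose $K<\ln(1/\delta)$ and the second term in (2.2) is the smaller one. That term then has order $\ln N/(\mu^2\ln(1/\mu))$, where $\mu=\delta/K$. By Gershgorin's theorem, unit columns with pairwise inner products of magnitude at most $\mu$ give $\delta_K\le\delta$. A lower bound of higher order at any such $K$ would therefore improve (1.4).

*B. Detailed Proof of Theorem 2.2*

The proof combines (2.1) with three classical devices. Testing a matrix on a random small set of columns is familiar from discrepancy theory. In particular, when all inner products between distinct columns have equal magnitude, the case $K\ge L$ is close to a theorem of Erdős and Spencer on small subgraphs [12, Chap. 7]. The iteration of a tail bound in Step 3 is due to Kahane and Hoffmann-Jørgensen (see [13]). The use of high powers of the Gram entries in Step 4 follows Welch [14] and Alon [7].

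*Step 1: Normalization.* Rescale the columns to unit norm. Put $g_{ij}=\langle\boldsymbol\phi_i,\boldsymbol\phi_j\rangle$ for $i\ne j$, and $g_{jj}=0$. Then $|g_{ij}|\le\delta$.

Split a $K$-sparse vector as $\mathbf u=\mathbf a+\mathbf b$, with disjoint supports. By approximate orthogonality, both $\|\mathbf\Phi(\mathbf a\pm\mathbf b)\|_2^2$ lie between $1-\delta$ and $1+\delta$ times $\|\mathbf{\Phi a}\|_2^2+\|\mathbf{\Phi b}\|_2^2$. They are thus within a factor $3$ of each other. Over a uniformly random split, $\|\mathbf\Phi(\mathbf a-\mathbf b)\|_2^2$ has mean $\|\mathbf u\|_2^2$. Therefore

$$\tfrac13\|\mathbf u\|_2^2\le\|\mathbf{\Phi u}\|_2^2\le3\|\mathbf u\|_2^2. \tag{2.3}$$

In particular $M\ge K$. If $L<7$, this gives $M\ge e^{-6}N$ and proves (2.2). We assume from now on that $L\ge7$.

*Step 2: A random sum has few large correlations.* Let $k=\lfloor K/2\rfloor\ge K/3$. Draw independent uniform indices $i_1,\dots,i_k\in\{1,\dots,N\}$ and independent uniform signs $\varepsilon_1,\dots,\varepsilon_k$. Set

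$$\mathbf u=\sum_{a=1}^k\varepsilon_a\mathbf e_{i_a},\qquad S_j=\sum_{a=1}^k\varepsilon_a g_{i_aj}.$$

The variable $\|\mathbf u\|_2^2=k+2\sum_{a<b}\varepsilon_a\varepsilon_b1_{\{i_a=i_b\}}$ has mean $k$ and variance $2k(k-1)/N$. Chebyshev's inequality gives $\Pr(\|\mathbf u\|_2^2>2k)\le2/N$.

Suppose $\|\mathbf u\|_2^2\le2k$. For $j\notin\{i_1,\dots,i_k\}$ we have $S_j=\langle\mathbf{\Phi u},\boldsymbol\phi_j\rangle$. Fewer than $k$ of these indices satisfy $|S_j|>5\delta$. Otherwise, let $\mathbf v$ have entries $\operatorname{sign}S_j$ on $k$ of them and zeros elsewhere. Approximate orthogonality and (2.3) would give

$$5\delta k<\langle\mathbf{\Phi u},\mathbf{\Phi v}\rangle\le\delta\|\mathbf{\Phi u}\|_2\|\mathbf{\Phi v}\|_2\le3\sqrt2\,\delta k,$$

which is false. Counting also the sampled indices and the event $\|\mathbf u\|_2^2>2k$, we get

$$\sum_{j=1}^N\Pr(|S_j|>5\delta)\le(2k-1)+2\le3K/2.$$

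By Markov's inequality, there is a set $J$ with $|J|\ge3N/4$ such that

$$\Pr(|S_j|>5\delta)\le\eta\triangleq6K/N\qquad\text{for all }j\in J. \tag{2.4}$$

*Step 3: An exponential moment.* Fix $j\in J$. The sum $S_j$ is the endpoint of a random walk with $k$ independent, identically distributed, symmetric steps of size at most $\delta$. Let $W$ be the maximum of this walk. Lévy's inequality [13] and (2.4) give

$$\Pr(W>5\delta)\le2\Pr(S_j>5\delta)\le\eta.$$

When the walk first exceeds $5\delta$, its value is at most $6\delta$. The remaining steps are independent of the past, and there are at most $k$ of them. Hence $\Pr(W>6\delta n)\le\eta\Pr(W>6\delta(n-1))$ for integers $n\ge2$. It follows that $\Pr(S_j>6\delta n)\le\eta^n$ for all $n\ge1$.

Define $\lambda$ by $e^{6\delta\lambda}=1/(2\eta)$. Since $L\ge7$,

$$\lambda=\frac{L-1-\ln12}{6\delta}\ge\frac L{12\delta}.$$

Splitting the range of $S_j$ at the positive multiples of $6\delta$ gives

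$$\Big(\frac1N\sum_i\cosh(\lambda g_{ij})\Big)^k=\mathbb Ee^{\lambda S_j}\le\sum_{n\ge0}(2\eta)^{-(n+1)}\eta^n=\frac1\eta\le e^L.$$

Consequently,

$$\frac1N\sum_{i=1}^N\cosh\Big(\frac{Lg_{ij}}{12\delta}\Big)\le e^{3L/K}\qquad\text{for all }j\in J. \tag{2.5}$$

Let $\zeta_p=\max_{j\in J}N^{-1}\sum_ig_{ij}^{2p}$. If $K\ge L$, we use $\cosh x\ge1+x^2/2$ and $e^{3L/K}-1\le20L/K$ in (2.5) to get

$$\zeta_1\le5760\,\delta^2/(KL). \tag{2.6}$$

If $K<L$, put $q=\lceil L/K\rceil\le2L/K$. From $x^{2q}\le(2q)^{2q}\cosh x$ and (2.5),

$$\zeta_q^{1/(2q)}\le2q\,e^{3/2}\cdot\frac{12\delta}L\le\frac{216\,\delta}K.$$

Monotonicity of moments then gives

$$\zeta_p\le(216\,\delta/K)^{2p}\qquad\text{for }1\le p\le q. \tag{2.7}$$

*Step 4: Comparison with the dimension.* Welch's inequality [14] states that, for $n$ unit vectors $\mathbf w_i\in\mathbb R^M$ and every positive integer $p$,

$$\frac1{n^2}\sum_{i,j}\langle\mathbf w_i,\mathbf w_j\rangle^{2p}\ge\binom{M+p-1}{p}^{-1}.$$

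Apply it to the columns indexed by $J$ and separate the diagonal terms. This gives

$$\binom{M+p-1}{p}^{-1}\le\frac43\Big(\frac1N+\zeta_p\Big). \tag{2.8}$$

For $p=1$, (2.6) and (2.7) yield

$$\frac1M\le\frac43\Big(\frac1N+\frac{216^2\,\delta^2}{K\min\{K,L\}}\Big). \tag{2.9}$$

This proves (2.2) when $K\ge L$. When $K<L$ and $N<K^2/\delta^2$, it gives $M\ge cN$, which also proves (2.2).

The remaining case is $K<L$ and $N\ge K^2/\delta^2$. Take

$$p=\min\Big\{q,\ \Big\lfloor\frac{\ln N}{2\ln(K/\delta)}\Big\rfloor\Big\}\ge1,$$

so that $1/N\le(\delta/K)^{2p}$. The columns are unit vectors at mutual distance at least $1$, so comparing volumes gives $N\le3^M$. Since $K/\delta\ge4$, it follows that $p\le M$, and hence $\binom{M+p-1}p\le(2eM/p)^p$. By (2.7) and (2.8),

$$\Big(\frac p{2eM}\Big)^p\le\frac83\Big(\frac{216\,\delta}K\Big)^{2p},\qquad\text{so}\qquad M\ge\frac{c\,pK^2}{\delta^2}. \tag{2.10}$$

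Finally, $q\ge L/K$, $\ln N\ge L/2$, and $\ln(K/\delta)\le2\max\{K,\ln(1/\delta)\}$. Therefore

$$p\ge\frac{L}{16\max\{K,\ln(1/\delta)\}}.$$

Substituting this into (2.10) proves (2.2). □

# III. BOUNDS ON THE LEADING CONSTANT

Theorem 2.2 leaves room for a design that beats Gaussian matrices by a large constant factor. We now exclude this in high dimensions. The upper bound comes from the net argument of [4], which we state with the net estimates of [15, Lemmas 5.2 and 5.4].

***Proposition 3.1 [4], [15]:*** Let $\mathbf\Phi$ have independent $\mathcal N(0,1/M)$ entries, and fix $\nu$ subspaces of dimension $s$. Let $0<\epsilon<1/2$ and $t=(1-2\epsilon)\delta$. The probability that (1.1) fails for some vector in the union of these subspaces is at most

$$2\nu(1+2/\epsilon)^s\exp\big(-M(t^2/4-t^3/6)\big). \tag{3.1}$$

□

***Theorem 3.2:*** Consider a sequence of triples $(N,K,\delta)$ such that

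$$\delta\to0,\qquad\ln(1/\delta)=o(L),\qquad L=o(\delta\sqrt K). \tag{3.2}$$

Then

$$\Big(\frac83-o(1)\Big)\frac{KL}{\delta^2}\le M^\star(N,K,\delta)\le\big(4+o(1)\big)\frac{KL}{\delta^2}. \tag{3.3}$$

*[Proof]:* The upper bound is (3.1) with $\nu=\binom NK\le e^{KL}$, $s=K$ and $\epsilon=1/L$. The lower bound is proved in Appendix A. □

The argument of Section II uses only the correlations between two halves of a support. To reach $8/3$, we choose the columns one at a time and let each choice bias all later ones. This resembles the nested selection of Erdős and Szekeres [16]. We implement it by a martingale of linearly tilted measures, a device taken from the localization schemes of Chen and Eldan [17].

# IV. IMPACTS OF THE LOWER BOUND (2.2)

*A. The Smallest RIC of a Matrix of Given Size*

Let $\delta^\star(M,N,K)$ be the smallest RIC of order $K$ among real $M\times N$ matrices. This is the quantity asked for in [3]. The standard lower estimate does not grow with $N$.

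***Proposition 4.1 [2, Thm. 6.8]:*** If $N\ge CM$, then $\delta^\star\ge c\min\{1,\sqrt{K/M}\}$. □

When $N$ is polynomial in $M$, the next theorem gives the true order for every $K$.

***Theorem 4.2:*** Let $\Delta=\min\{1,\sqrt{K\min\{K,L\}/M}\}$. If $N\ge2M$, then

$$\delta^\star\ge c\,\Delta. \tag{4.1}$$

If $N\le M^r$ for a positive integer $r$, then

$$\delta^\star\le4rK/\sqrt M\qquad\text{and}\qquad\delta^\star\le Cr\Delta. \tag{4.2}$$

*[Proof]:* See Appendix B. □

For fixed $r$, the order thus changes at $K\approx L$. Below this point, incoherent matrices analyzed by Gershgorin's theorem are optimal. Above it, Gaussian matrices are optimal.

*B. Block-Sparse Signals*

Divide the coordinates into $n$ blocks of size $d$, and let $2\le K\le n$. The block RIP of Eldar and Mishali [18] requires (1.1) for all vectors supported on $K$ blocks. Let $M^\star_{\rm b}$ be the least number of rows for which this is possible.

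***Theorem 4.3:*** If $K\ge\ln(1/\delta)$, then $M^\star_{\rm b}$ is within absolute constant factors of

$$\min\Big\{nd,\ \frac{K\big(d+\ln(en/K)\big)}{\delta^2}\Big\}. \tag{4.3}$$

*[Proof]:* See Appendix C. □

# V. CONCLUDING REMARKS

Approximate orthogonality between disjoint sets of columns already forces the number of rows that Gaussian matrices use, provided $K\ge\ln(1/\delta)$ and that number is below $N$. Together with Corollary 2.3(2), this determines the order of $M^\star$ outside the range $K\ll\ln(1/\delta)\ll\ln N$. Inside that range, a gap of order at most $\ln(1/\delta)/K$ remains. For $K=2$ it is the classical gap for nearly orthogonal unit vectors. The exact leading constant under (3.2), which lies in $[8/3,4]$, is also left open.

# APPENDIX

*A. Proof of Theorem 3.2*

Suppose that $M^\star\le\gamma KL/\delta^2$ along a subsequence, for a constant $\gamma>0$. We must show that $\gamma\ge8/3$. By appending zero rows, take $\mathbf\Phi$ with $\delta_K\le\delta$ and $M=\lfloor\gamma KL/\delta^2\rfloor$. The columns are not normalized in this proof.

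Fix $0<\epsilon<1/4$ and put $\rho=e^{-\epsilon L}/K$. By (3.2), $K$ and $L$ tend to infinity and $M/K=e^{o(L)}$. Hence

$$\rho M^2=o(K),\qquad\rho K=o(\delta). \tag{A.1}$$

All statements below hold far enough along the subsequence. The error terms may depend on $\gamma$ and $\epsilon$, but are uniform over measures and points.

Let $D=\{\pm\boldsymbol\phi_j\}$. It consists of $2N$ distinct vectors of norm $1+o(1)$. For a probability measure $\mu$ on $D$, let $A(\mu)=\{\mathbf x\in D:\mu(\mathbf x)\le\rho\}$. In the next lemma, expectations are taken under $\mu$.

***Lemma A.1:*** Suppose that all atoms of $\mu$ are at most $2\rho$, and that $A=A(\mu)$ has mass at least $1-\epsilon$. There is a symmetric function $h$ on $D\times D$, vanishing outside $A\times A$, with the following properties.

(a) $\mathbb E_{\mathbf y}h(\mathbf x,\mathbf y)=0$ for every $\mathbf x$.

(b) $\max|h|\le32M/\sqrt K$, and $\mathbb E_{\mathbf y}h(\mathbf x,\mathbf y)^2\le(1+o(1))M$ for every $\mathbf x$.

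(c) The vectors $\mathbf b(\mathbf x)=\mathbb E_{\mathbf y}[h(\mathbf x,\mathbf y)\mathbf y]$ satisfy $\|\mathbf b(\mathbf x)\|_2\le2$ and $\mathbb E_{\mathbf x}\langle\mathbf x,\mathbf b(\mathbf x)\rangle\ge1-2\epsilon$.

*[Proof]:* For $\mathbf w\in\mathbb R^M$ and $|T|\le K$, the RIP gives

$$\sum_{j\in T}\langle\mathbf w,\boldsymbol\phi_j\rangle^2\le2\|\mathbf w\|_2^2. \tag{A.2}$$

Each pair $\pm\boldsymbol\phi_j$ has mass at most $4\rho\le1/K$. So $\mathbb E\langle\mathbf w,\mathbf y\rangle^2$ is at most the average of the $K$ largest numbers $\langle\mathbf w,\boldsymbol\phi_j\rangle^2$, which is at most $2\|\mathbf w\|_2^2/K$. By the Cauchy–Schwarz inequality, every $f:D\to\mathbb R$ satisfies

$$\|\mathbb E[f(\mathbf y)\mathbf y]\|_2\le\sqrt{2/K}\,\|f\|_{L^2(\mu)}. \tag{A.3}$$

In particular, $\mathbf m=\mathbb E[\mathbf y\mid A]$ has norm at most $2/\sqrt K$. Put $\bar{\mathbf x}=(\mathbf x-\mathbf m)1_A(\mathbf x)$ and $\mathbf\Gamma=\mathbb E[\bar{\mathbf x}\bar{\mathbf x}^*]$. Then $\mathbb E\bar{\mathbf x}=\mathbf 0$ and $\mathbb E[\mathbf x\bar{\mathbf x}^*]=\mathbf\Gamma$. Also $\|\bar{\mathbf x}\|_2=1+o(1)$ on $A$, so $\operatorname{tr}\mathbf\Gamma\ge1-\epsilon-o(1)$.

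Let $F(z)=\max\{0,(3z-1)/2\}$. For $z\ge0$,

$$F(z)\le\min\{z^{3/2},\ 3z/2,\ 9z^2/8\}.$$

Form $\mathbf R$ from $\mathbf\Gamma$ by keeping the eigenvectors and replacing each eigenvalue $z/M$ by $MF(z)/z^2$, or by $0$ if $z=0$. Comparing eigenvalues gives

$$\mathbf{R\Gamma R}\preceq M\mathbf I,\qquad\|\mathbf{\Gamma R}\|\le\frac32,\qquad\|\mathbf R\|\le\frac{9M}8,\qquad\operatorname{tr}(\mathbf{\Gamma R\Gamma})\ge\frac{3\operatorname{tr}\mathbf\Gamma-1}2. \tag{A.4}$$

The symmetric function $h_0(\mathbf x,\mathbf y)=\langle\bar{\mathbf x},\mathbf R\bar{\mathbf y}\rangle$ satisfies (a), and

$$\mathbb E_{\mathbf y}h_0(\mathbf x,\mathbf y)^2\le(1+o(1))M,\qquad\mathbb E_{\mathbf y}[h_0(\mathbf x,\mathbf y)\mathbf y]=\mathbf{\Gamma R}\bar{\mathbf x}. \tag{A.5}$$

It remains to remove its large values. Let $h_1=h_01_{\{|h_0|>8M/\sqrt K\}}$. Fix $\mathbf x$ and put $\mathbf w=\mathbf R\bar{\mathbf x}$, so that $\|\mathbf w\|_2\le2M$ and $|\langle\mathbf w,\mathbf m\rangle|\le4M/\sqrt K$. If $h_1(\mathbf x,\mathbf y)\ne0$, then

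$$|\langle\mathbf w,\mathbf y\rangle|>4M/\sqrt K\qquad\text{and}\qquad|h_1(\mathbf x,\mathbf y)|\le2|\langle\mathbf w,\mathbf y\rangle|.$$

By (A.2), the first inequality holds for fewer than $K$ pairs $\pm\boldsymbol\phi_j$. A second use of (A.2), together with (A.1), gives

$$\mathbb E_{\mathbf y}h_1(\mathbf x,\mathbf y)^2\le32\rho\|\mathbf w\|_2^2=o(K). \tag{A.6}$$

Let $Qf=1_A\,(f-\mathbb E[f\mid A])$. This is an orthogonal projection in $L^2(\mu)$, and it at most doubles the maximum norm. Define $h$ by applying $Q$ to $h_0-h_1$ in each variable. Then $h$ is symmetric, vanishes outside $A\times A$, and satisfies (a) and the first part of (b).

The operator $Q$ fixes $h_0$ in each variable. Applied to $h_1$ in the first variable, it gives either zero or $h_1(\mathbf x,\cdot)$ minus an average of functions $h_1(\mathbf x',\cdot)$. Applied in the second variable, it does not increase the $L^2(\mu)$ norm. So (A.6) yields

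$$\|h(\mathbf x,\cdot)-h_0(\mathbf x,\cdot)\|_{L^2(\mu)}=o(\sqrt K)\qquad\text{for every }\mathbf x.$$

Since $K\le M$, this and (A.5) complete (b). By (A.3), they also give $\|\mathbf b(\mathbf x)-\mathbf{\Gamma R}\bar{\mathbf x}\|_2=o(1)$. Hence, by (A.4), $\|\mathbf b(\mathbf x)\|_2\le3/2+o(1)$ and

$$\mathbb E\langle\mathbf x,\mathbf b(\mathbf x)\rangle=\operatorname{tr}(\mathbf{\Gamma R\Gamma})+o(1)\ge1-3\epsilon/2-o(1).$$

This proves (c). □

*[Proof of Theorem 3.2]:*

*(i) Construction of a random sparse vector.* Let $a_1,\dots,a_K\ge0$ be proportional to $K-1,\dots,1,0$, and scale them so that

$$M\sum_{t=1}^Ka_t^2=2(1-2\epsilon)L. \tag{A.7}$$

Fix $\sigma\in\{+1,-1\}$, and let $\mu_0$ be uniform on $D$. Since $2N\rho=2e^{(1-\epsilon)L-1}>1$, its atoms are less than $\rho$.

Call step $t$ *active* if $\mu_{t-1}(A(\mu_{t-1}))\ge1-\epsilon$. In that case, take $h_t$ and $\mathbf b_t$ from Lemma A.1 for the measure $\mu_{t-1}$. Otherwise set both to zero. Draw $\mathbf x_t$ from $\mu_{t-1}$, and put

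$$\mu_t(\mathbf y)=\mu_{t-1}(\mathbf y)\big(1+\sigma a_th_t(\mathbf x_t,\mathbf y)\big). \tag{A.8}$$

We have $a_t=O(\sqrt{L/(MK)})$. Property (b) and (3.2) therefore give

$$a_t\max|h_t|=O\big(L/(\delta\sqrt K)\big)=o(1). \tag{A.9}$$

By (a) and (A.9), $\mu_t$ is a probability measure. An atom changes only while it is at most $\rho$, so all atoms stay at most $2\rho$, as the lemma requires. By (a) and symmetry, $\mu_t(\mathbf y)$ is a martingale in $t$ for each $\mathbf y$.

Write $\mathbf x_t=\mathbf\Phi\boldsymbol\omega_t$ with $\boldsymbol\omega_t\in\{\pm\mathbf e_j\}$, and let $\mathbf u=\sum_{t=1}^K\boldsymbol\omega_t$. This vector is $K$-sparse. The bound on the atoms gives $|\mathbb E\langle\boldsymbol\omega_t,\boldsymbol\omega_s\rangle|\le2\rho$ for $t\ne s$. Hence, by (A.1),

$$\mathbb E\|\mathbf u\|_2^2=K+o(\delta K). \tag{A.10}$$

*(ii) All steps are active with probability $1-o(1)$.* After step $K$, draw $\mathbf Y$ from $\mu_K$. By the martingale property and Bayes' rule,

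$$\Pr(\mathbf x_t=\mathbf x\mid\mathbf Y,\mathbf x_1,\dots,\mathbf x_{t-1})=\mu_{t-1}(\mathbf x)\big(1+\sigma a_th_t(\mathbf x,\mathbf Y)\big).$$

Let $\ell_t=\ln(1+\sigma a_th_t(\mathbf x_t,\mathbf Y))$. As $z\to0$,

$$(1+z)\ln(1+z)=z+(\tfrac12+o(1))z^2,\qquad(1+z)\ln^2(1+z)=(1+o(1))z^2.$$

Condition on $\mathbf Y,\mathbf x_1,\dots,\mathbf x_{t-1}$. By (a), (b) and (A.9), the variable $\ell_t$ then has mean at most $(\frac12+o(1))Ma_t^2$ and second moment at most $(1+o(1))Ma_t^2$. By (A.7), the conditional means sum to at most $(1-2\epsilon+o(1))L$, and the sum of the centered increments has variance at most $2L$.

The event $\mu_K(\mathbf Y)>\rho$ requires $\sum_t\ell_t>\ln(2N\rho)\ge(1-\epsilon)L-1$. By Chebyshev's inequality, its probability is $O(1/L)$.

If some step is inactive, the measure stays fixed afterwards. The event $\mu_K(\mathbf Y)>\rho$ then has conditional probability greater than $\epsilon$. Thus an inactive step occurs with probability $o(1)$. Property (c) now gives

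$$\theta_t\triangleq\mathbb E\langle\mathbf x_t,\mathbf b_t(\mathbf x_t)\rangle\ge1-3\epsilon\qquad\text{for all }t. \tag{A.11}$$

*(iii) Comparison of the two signs.* Let $\mathbf m_t$ be the mean of $\mu_t$. It is a martingale with $\mathbf m_0=\mathbf 0$ and increments $\sigma a_t\mathbf b_t(\mathbf x_t)$. By (c) and (A.7), $\mathbb E\|\mathbf m_t\|_2^2\le8L/M$. For $s>t$,

$$\mathbb E\langle\mathbf x_t,\mathbf x_s\rangle=\mathbb E\langle\mathbf x_t,\mathbf m_t\rangle=\mathbb E\|\mathbf m_{t-1}\|_2^2+\sigma a_t\theta_t.$$

Each $\mathbf x_t$ has marginal law $\mu_0$. Therefore

$$\mathbb E\|\mathbf{\Phi u}\|_2^2=\frac KN\sum_j\|\boldsymbol\phi_j\|_2^2+2\sum_{t=1}^K(K-t)\big(\mathbb E\|\mathbf m_{t-1}\|_2^2+\sigma a_t\theta_t\big). \tag{A.12}$$

The first term does not depend on $\sigma$. Subtract (A.12) for $\sigma=-1$ from (A.12) for $\sigma=+1$. By the RIP and (A.10), the difference of the left sides is at most $(2+o(1))\delta K$. Since (A.11) holds for both signs,

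$$4(1-3\epsilon)\sum_t(K-t)a_t-\frac{8K^2L}M\le(2+o(1))\delta K.$$

Here $K^2L/M=O(\delta^2K)=o(\delta K)$. By the choice of $a_t$,

$$\sum_t(K-t)a_t=\Big(\sum_t(K-t)^2\sum_ta_t^2\Big)^{1/2}=(1+o(1))\,\delta K\sqrt{\frac{2(1-2\epsilon)}{3\gamma}}.$$

It follows that $\gamma\ge\frac83(1-2\epsilon)(1-3\epsilon)^2$. Letting $\epsilon\to0$ finishes the proof. □

*B. Proof of Theorem 4.2*

The following lemma extends the trace argument of [2, Thm. 6.8] to blocks.

***Lemma A.2:*** If $\mathbf\Phi$ has $n$ blocks of $d$ columns and satisfies the block RIP of order $K$ with constant $\delta$, then

$$\frac1M\le\frac1{nd}+\frac{6\delta^2}{Kd}. \tag{A.13}$$

*[Proof]:* Let $\mathbf P_i$ be the orthogonal projection onto the span $V_i$ of block $i$, which has dimension $d$. Fix a block $j$ and a set $T$ of $K-1$ other blocks. Let $\mathbf P_T$ project onto $\sum_{i\in T}V_i$.

For $\mathbf w_i\in V_i$, the block RIP gives $\|\sum_{i\in T}\mathbf w_i\|_2^2\le3\sum_{i\in T}\|\mathbf w_i\|_2^2$. Passing to the adjoint of the summation map gives $\sum_{i\in T}\mathbf P_i\preceq3\mathbf P_T$. Lemma 2.1, applied to the submatrix formed by these $K$ blocks, gives $\|\mathbf P_T\mathbf P_j\|\le\delta$. Hence

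$$\sum_{i\in T}\operatorname{tr}(\mathbf P_i\mathbf P_j)\le3\operatorname{tr}(\mathbf P_T\mathbf P_j)\le3d\delta^2.$$

Averaging over $T$ shows that the mean of $\operatorname{tr}(\mathbf P_i\mathbf P_j)$ over $i\ne j$ is at most $6d\delta^2/K$. For $\mathbf H=\sum_{i=1}^n\mathbf P_i$, we obtain

$$(nd)^2=(\operatorname{tr}\mathbf H)^2\le M\operatorname{tr}(\mathbf H^2)\le M\big(nd+6n^2d\delta^2/K\big),$$

which is (A.13). □

*[Proof of Theorem 4.2]:* For (4.1), it suffices to consider matrices with $\delta=\delta_K\le1/2$. If $L\ge7$, then (2.9) and $N\ge2M$ give $\delta^2\ge cK\min\{K,L\}/M$. If $L<7$, then (A.13) with $d=1$ gives $\delta^2\ge K/(12M)\ge KL/(84M)$.

For (4.2), note that the zero matrix gives $\delta^\star\le1$. So the first inequality needs proof only when $M>64r^2$. We use the classical polynomial-phase construction. Choose a prime $P$ with $M/4<P\le M/2$, so that $P>2r$. To each polynomial $f$ over $\mathbb F_P$ of degree at most $2r$ with $f(0)=0$, assign the unit vector

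$$P^{-1/2}\big(e^{2\pi\mathrm if(t)/P}\big)_{t\in\mathbb F_P}\in\mathbb C^P\cong\mathbb R^{2P}\subseteq\mathbb R^M.$$

There are $P^{2r}\ge M^r\ge N$ such vectors. Weil's bound [19, Thm. 5.38] states that $|\sum_te^{2\pi\mathrm if(t)/P}|\le(\deg f-1)\sqrt P$ whenever $1\le\deg f<P$. Applied to differences of polynomials, it bounds the inner products of distinct vectors by $2r/\sqrt P\le4r/\sqrt M$ in magnitude. Gershgorin's theorem gives $\delta^\star\le4rK/\sqrt M$.

Finally, (1.2) and $\delta^\star\le1$ give $\delta^\star\le C\sqrt{KL/M}$. These three upper bounds together yield $\delta^\star\le Cr\Delta$. □

*C. Proof of Theorem 4.3*

The block RIP implies the ordinary RIP of order $K$ on all $nd$ columns. Theorem 2.2 therefore gives

$$M^\star_{\rm b}\ge c\min\{nd,\ K\ln(en/K)/\delta^2\}.$$

Lemma A.2 gives $M^\star_{\rm b}\ge c\min\{nd,Kd/\delta^2\}$. The larger of these two minima is at least half of (4.3), which proves the lower bound. For the upper bound, use either the identity matrix or Proposition 3.1 with $\nu=\binom nK$, $s=Kd$ and $\epsilon=1/4$. □
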